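\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{An elementary proof of the trichotomy for a Stefan problem\\
with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Araya and Ishige proved that a solution of the one-dimensional one-phase Stefan problem with boundary flux $u^p$ decays exponentially, decays slowly, or blows up, according to the size of its initial function. We give a short proof of their theorem. It rests on a gradient bound and a linear differential inequality for an exponentially weighted mean, and it needs neither energy estimates nor rescaling limits. A brief further argument shows that their two thresholds coincide and that the free boundary grows at the rate they conjectured.
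\end{abstract}

\section{Introduction}

Let $p>1$. We are concerned with the free boundary problem
\begin{equation}
\tag{P}\label{P}
\left\{
\begin{array}{ll}
\partial_tu=\partial_x^2u, & t>0,\ 0<x<s(t),\\[3pt]
-\partial_xu(t,0)=u(t,0)^p, & t>0,\\[3pt]
u(t,s(t))=0,\quad s'(t)=-\partial_xu(t,s(t)),\quad & t>0,\\[3pt]
s(0)=s_0,\quad u(0,x)=\varphi(x), & 0\le x\le s_0.
\end{array}
\right.
\end{equation}
It models a layer of water that is heated by a reaction at $x=0$ and melts the ice at $x=s(t)$. We write $(s_0,\varphi)\in W$ if $s_0>0$ and $\varphi\not\equiv0$ is a nonnegative Lipschitz function on $[0,s_0]$ with $\varphi(s_0)=0$. No compatibility condition is imposed at $x=0$.

For the Stefan problem with an interior source $u^p$, Ghidouche, Souplet and Tarzia \cite{GST} showed that global solutions decay, either exponentially with a bounded free boundary or slowly with an unbounded one. Souplet \cite{S} proved that the first behavior is stable, and Fila and Souplet \cite{FS} proved that the second one occurs. Araya and Ishige \cite{AI} obtained the corresponding classification for problem~\eqref{P}. Theirs is the only earlier proof known to us, and our aim is to give a simpler one. We use their notion of solution. Set $D_s(T):=\{(t,x):0<t\le T,\ 0<x<s(t)\}$.

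\begin{definition}\label{def}
A solution on $(0,T]$ is a pair $(s,u)$ that satisfies the equations pointwise, where $s\in C([0,T])\cap C^1((0,T])$ is positive, $u\in C(\overline{D_s(T)})\cap C^{1;2}(D_s(T))$ is nonnegative, and $\partial_xu$ is continuous on $\overline{D_s(T)}\cap\{t>0\}$. The supremum of the times $T$ for which a solution exists is denoted by $T_m$. The solution is global if $T_m=\infty$.
\end{definition}

We extend $u(t)$ by zero to $[0,\infty)$ and write $\|\cdot\|_r$ for the $L^r$-norm. The following is the main theorem of Araya and Ishige \cite[Theorem~1.2]{AI}.

\begin{theorem}\label{T1}
Fix $(s_0,\varphi)\in W$. For $\lambda>0$, let $(s_\lambda,u_\lambda)$ solve \eqref{P} with data $(s_0,\lambda\varphi)$, with maximal existence time $T_\lambda$. There are $0<\lambda_*\le\lambda^*<\infty$ with the following properties.
\begin{itemize}
\item[\rm(1)] If $\lambda<\lambda_*$, then $T_\lambda=\infty$, $\lim_{t\to\infty}s_\lambda(t)<\infty$, and $\|u_\lambda(t)\|_\infty=O(e^{-\alpha t})$ for some $\alpha>0$.
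\item[\rm(2)] If $\lambda_*\le\lambda\le\lambda^*$, then $T_\lambda=\infty$ and, as $t\to\infty$,
\begin{gather*}
s_\lambda(t)\to\infty,\qquad \|u_\lambda(t)\|_\infty\to0,\qquad
\liminf_{t\to\infty}s_\lambda(t)^{\frac1{p-1}}\|u_\lambda(t)\|_\infty>0,\\
s_\lambda(t)=(1+o(1))\int_0^tu_\lambda(\tau,0)^p\dd\tau=o(t^{\frac12}),\qquad
t^{\frac1{2(p-1)}}\|u_\lambda(t)\|_\infty\to\infty.
\end{gather*}
\item[\rm(3)] If $\lambda>\lambda^*$, then $T_\lambda<\infty$.
\end{itemize}
\end{theorem}

The same estimates give the next result, which is not used in the proof of Theorem~\ref{T1}.

\begin{theorem}\label{T2}
In Theorem~{\rm\ref{T1}} we have $\lambda_*=\lambda^*$. Moreover, there is $C>0$ such that
\[
C^{-1}t^\beta\le s_{\lambda_*}(t)\le Ct^\beta\quad\text{for }t\ge1,\qquad\text{where }\beta:=\frac{p-1}{2p-1}.
\]
\end{theorem}

For nonincreasing $\varphi\in C^1$, the lower bound is \cite[Theorem~1.3]{AI}. The general lower bound and the upper bound are conjectured there.

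The difficulty in Theorem~\ref{T1} is to show that global solutions obey a uniform bound and tend to zero. In \cite{AI}, an energy identity and the concavity method show that the dissipation is finite. A rescaling argument, with compactness in $H^1$ across the free boundary, is then applied twice. Blow-up for large $\lambda$ requires specially constructed compatible data, and $s=o(t^{1/2})$ is deduced from the large-time theory of the Stefan problem with Dirichlet data.

We replace these steps by one observation. For $M>0$, the function $M-M^px$ is a stationary solution of the first two equations of \eqref{P}, and the linearized problem has the growing solution $e^{k^2t-kx}$ with $k=pM^{p-1}$. Testing \eqref{P} with $e^{-kx}$ therefore gives a quantity $Z_M$ with $Z_M'\ge k^2Z_M$. When $u(t,0)$ first reaches a large value $M$, the gradient bound gives $u\ge(M-M^px)_+$, and this makes $Z_M$ positive. The uniform bound follows. The same inequality with $M=\limsup_{t\to\infty}u(t,0)$ gives the decay, and with $M=1$ it gives blow-up for large $\lambda$. The growth estimate for $s$ comes from H\"older's inequality. The weight $e^{-kx}$ also yields uniqueness, comparison and continuous dependence in a single estimate.

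The individual tools are not new. Testing with a positive eigenfunction is Kaplan's method \cite{Kap}, and comparison with stationary states is classical in blow-up theory \cite{SGKM}. Summing doubling times appears in \cite{H} and in \cite[Proposition~3.3]{AI}. Lemma~\ref{L:lip} uses Kruzhkov's doubling of the space variable \cite{Kr}. Lemma~\ref{L:L1} is a weighted form of the usual $L^1$-contraction for the enthalpy, proved in the manner of Kato's inequality \cite{Kat}. The smallness condition \eqref{small} is that of \cite[Proposition~4.4]{AI}, and the way the thresholds are defined follows \cite{FS,AI}. No result of these papers is assumed. The only result on free boundary problems that we quote is the classical existence theorem for a prescribed flux.

Section~2 contains the local theory. Section~3 gives the blow-up argument and the uniform bound, and Section~4 treats decay. The theorems are proved in Section~5.

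\section{Preliminaries}

Throughout, $h(t):=u(t,0)$, with the same subscript as $u$, and $a_+:=\max\{a,0\}$. A caloric function is a solution of the heat equation. We denote by (F) the problem obtained from \eqref{P} by replacing the condition at $x=0$ with
\[
-\partial_xu(t,0)=f(t),\qquad\text{where }0\le f\in C([0,T]).
\]
Thus a solution of \eqref{P} solves (F) with $f=h^p$.

\begin{theoremA}[\cite{CP}; see also {\cite[Chapter~18]{C}}]
For every $(s_0,\varphi)\in W$, $T\in(0,\infty)$ and nonnegative $f\in C([0,T])$, problem {\rm(F)} has a unique solution on $(0,T]$.
\end{theoremA}

Since $u\ge0$, we have $s'\ge0$. The strong and weak maximum principles give $u>0$ in $D_s(T)$ and
\begin{equation}\label{max}
\|u(t)\|_\infty\le\max\Big\{\|\varphi\|_\infty,\ \max_{[0,t]}h\Big\}.
\end{equation}
We also use that a function $w$ on $[0,\infty)$ with Lipschitz constant $K$ satisfies
\begin{equation}\label{interp}
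\|w\|_\infty^2\le2K\|w\|_1.
\end{equation}

\begin{lemma}\label{L:lip}
Let $(s,u)$ solve {\rm(F)} on $(0,T]$. If $\|\varphi'\|_\infty\le K$ and $f\le K$, then $|\partial_xu|\le K$. In particular, $s'\le K$.
\end{lemma}

\begin{proof}
We may assume that $f<K$. Let $\epsilon>0$, and suppose that
\[
\Phi(t,x,y):=u(t,x)-u(t,y)-K|x-y|-\epsilon t,\qquad 0\le t\le T,\quad 0\le x,y\le s(t),
\]
has a positive maximum at $(t,x,y)$. Then $t>0$, $x\ne y$ and $x<s(t)$. If $x=0$, then $\partial_x\Phi=K-f>0$, and if $y=0$, then $\partial_y\Phi=K+f>0$. Hence $x,y>0$, and $\partial_tu(t,x)=\partial_x^2\Phi\le0$.

If $y<s(t)$, then likewise $\partial_tu(t,y)\ge0$, so $\partial_t\Phi\le-\epsilon$. If $y=s(t)$, then
\[
\frac{\mathrm d}{\mathrm dt}\Phi(t,x,s(t))=\partial_tu(t,x)-Ks'(t)-\epsilon\le-\epsilon.
\]
In both cases $\Phi$ takes a larger value at an earlier time, a contradiction. Thus $\Phi\le0$, and we let $\epsilon\to0$.
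\end{proof}

Let $\rho$ be a positive Lipschitz function, and let $z$ be caloric in $D_\rho(T)$, with the regularity in Definition~\ref{def} and with $\partial_xz$ bounded. For $\psi\in C^2([0,\infty))$, integration by parts over interior subdomains gives, in the limit,
\begin{equation}\label{green}
\Big[\int_0^\rho z\psi\dd x\Big]_0^t
=\int_0^t\Big\{\int_0^\rho z\psi''\dd x+\rho'z\psi\big|_{x=\rho}+\big[\psi\partial_xz-\psi'z\big]_{x=0}^{x=\rho}\Big\}\dd\tau.
\end{equation}
If instead $\partial_tz\ge\partial_x^2z$ and $\psi\ge0$, then \eqref{green} holds with $\ge$. For a solution of (F), formula \eqref{green} becomes our basic identity
\begin{equation}\label{id}
\frac{\mathrm d}{\mathrm dt}\int_0^{s(t)}(1+u)\psi\dd x=\int_0^\infty u\psi''\dd x+\psi(0)f(t)+\psi'(0)h(t).
\end{equation}

Let $(s_i,u_i)$, $i=1,2$, solve (F) on $(0,T]$ with fluxes $f_i$. Set $\rho:=\min\{s_1,s_2\}$ and
\[
N_k(t):=\int_0^\infty(u_1-u_2)_+e^{-kx}\dd x+\int_{\rho(t)}^{s_1(t)}e^{-kx}\dd x,\qquad k\ge0.
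\]

\begin{lemma}\label{L:L1}
Let $\theta(t)$ equal $1$, $\frac12$ or $0$ according as $h_1(t)-h_2(t)$ is positive, zero or negative. Then
\begin{equation}\label{L1}
N_k(t)\le N_k(0)+\int_0^t\big\{k^2N_k+\theta(f_1-f_2)-k(h_1-h_2)_+\big\}\dd\tau.
\end{equation}
In particular, if both pairs solve \eqref{P} and $h_1,h_2\le M$ on $[0,t]$, then
\begin{equation}\label{stab}
N_k(t)\le e^{k^2t}N_k(0)\qquad\text{for }k=pM^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $z_\epsilon:=\frac12\big(u_1+u_2-\sqrt{(u_1-u_2)^2+\epsilon^2}\,\big)$ satisfies $\partial_tz_\epsilon\ge\partial_x^2z_\epsilon$ in $D_\rho(T)$. As $\epsilon\to0$, it tends uniformly to $z:=\min\{u_1,u_2\}$. Its $x$-derivative converges boundedly to that of the smaller $u_i$, or to the mean of the two derivatives where $u_1=u_2$.

Thus $-\partial_xz_\epsilon\to(1-\theta)f_1+\theta f_2$ at $x=0$. At $x=\rho(t)$ we have $-\partial_xz_\epsilon\to\rho'(t)$ for almost every $t$. Indeed, $u_i=0<u_j$ at this point if $s_i(t)<s_j(t)$, while $s_1'=s_2'=\rho'$ almost everywhere on $\{s_1=s_2\}$. The inequality form of \eqref{green} therefore gives
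\[
\Big[\int_0^\rho(1+z)e^{-kx}\dd x\Big]_0^t\ge\int_0^t\Big\{k^2\int_0^\infty ze^{-kx}\dd x+(1-\theta)f_1+\theta f_2-k\min\{h_1,h_2\}\Big\}\dd\tau.
\]
Subtracting this from the integral of \eqref{id} for $u_1$ and $\psi=e^{-kx}$, we obtain \eqref{L1}. In the situation of \eqref{stab} we have $\theta(f_1-f_2)=(h_1^p-h_2^p)_+\le k(h_1-h_2)_+$, and Gronwall's inequality applies.
\end{proof}

The local theory of \eqref{P} follows. In (2) and (3) we use the notation of Theorem~\ref{T1}.

\begin{proposition}\label{P:loc}
Let $(s_0,\varphi)\in W$.
\begin{itemize}
\item[\rm(1)] Problem \eqref{P} has a unique maximal solution. If $T_m<\infty$, then $h$ is unbounded.
\item[\rm(2)] If $\lambda<\mu$, then $T_\mu\le T_\lambda$, and $s_\lambda\le s_\mu$ and $u_\lambda\le u_\mu$ for $t<T_\mu$.
\item[\rm(3)] If $0\le T<T_\lambda$, then $T<T_\mu$ for $\mu$ near $\lambda$, and $s_\mu(T)\to s_\lambda(T)$ and $\|u_\mu(T)-u_\lambda(T)\|_\infty\to0$ as $\mu\to\lambda$.
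\end{itemize}
\end{proposition}

\begin{proof}
(1) Uniqueness follows from \eqref{stab}. Fix $T>0$ and $M>\varphi(0)$, and let $K:=\max\{\|\varphi'\|_\infty,M^p\}$. Define a map $\Gamma$ of $\{f\in C([0,T]):0\le f\le M^p\}$ into itself by $\Gamma f:=\min\{h,M\}^p$, where $(s,u)$ is given by Theorem~A. It is continuous by Lemma~\ref{L:lip}, \eqref{interp}, and \eqref{L1} with $k=0$.

For every $k>0$, Lemma~\ref{L:lip} gives $|k\int_0^\infty ue^{-kx}\dd x-h|\le K/k$. So $1+h$ differs by at most $K/k+e^{-ks_0}$ from $k\int_0^s(1+u)e^{-kx}\dd x$, which has Lipschitz constant at most $2kK$ in $t$ by \eqref{id}. Hence the range of $\Gamma$ is equicontinuous, and Schauder's theorem provides a fixed point.

The corresponding pair solves \eqref{P} until its boundary value reaches $M$, so $T_m>0$. If $T_m<\infty$ and we choose $T>T_m$, then this value must be reached by time $T_m$. By uniqueness, the maximal solution has $\sup h\ge M$, and $M$ is arbitrary.

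(2) Apply \eqref{stab} with $N_k(0)=0$, and then (1).

(3) Let $M:=1+\max_{[0,T]}h_\lambda$ and $|\mu-\lambda|\le1$. As long as $t\le T$ and $h_\mu\le M$, Lemma~\ref{L:lip} bounds both gradients and both free boundaries independently of $\mu$. Then \eqref{stab}, applied in both orders, and \eqref{interp} give
\[
|s_\mu(t)-s_\lambda(t)|+\|u_\mu(t)-u_\lambda(t)\|_\infty^2\le C|\mu-\lambda|.
\]
So for $\mu$ near $\lambda$, the function $h_\mu$ cannot reach $M$ at a time $t\le T$. By (1) we have $T_\mu>T$, and the estimate holds at $t=T$.
\end{proof}

\section{Finite-time blow-up and uniform bounds}

From now on, $(s,u)$ is the maximal solution of \eqref{P} with data $(s_0,\varphi)\in W$. For $M>0$, set $k:=pM^{p-1}$ and
\[
Z_M(t):=k\int_0^\infty u(t,x)e^{-kx}\dd x-\frac{p-1}pM-e^{-ks(t)}.
\]
Up to an additive constant, $Z_M$ equals $k\int_0^s(1+u)e^{-kx}\dd x$. By convexity, $h^p-kh\ge-(p-1)M^p$. Hence \eqref{id} gives
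\[
Z_M'=k\Big(k^2\int_0^\infty ue^{-kx}\dd x+h^p-kh\Big)\ge k^2Z_M,
\]
and consequently
\begin{equation}\label{grow}
\|u(t)\|_\infty\ge Z_M(t)\ge e^{k^2(t-t_0)}Z_M(t_0),\qquad 0\le t_0\le t<T_m.
\end{equation}
The substitution $y=kx$ shows that
\begin{equation}\label{tent}
k\int_0^\infty(M-M^px)_+e^{-kx}\dd x=\frac Mp\int_0^p(p-y)e^{-y}\dd y=\frac{p-1}pM+\gamma M,\qquad\gamma:=\frac{e^{-p}}p.
\end{equation}
The positive remainder $\gamma M$ drives both the next proof and the proof of decay.

\begin{proposition}\label{P:bound}
Let $M_0:=\max\{2/\gamma,\ \|\varphi\|_\infty,\ \|\varphi'\|_\infty^{1/p}\}$. If $T_m=\infty$, then
\[
u\le M_0,\qquad|\partial_xu|\le M_0^p,\qquad Z_M(t)\le0\quad\text{for all }M>0\text{ and }t\ge0.
\]
\end{proposition}

\begin{proof}
Suppose that $h$ attains a value $M\ge M_0$, and let $t_M$ be the first time it does so. Lemma~\ref{L:lip} on $[0,t_M]$ gives $u(t_M,x)\ge(M-M^px)_+$. By \eqref{tent},
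\[
Z_M(t_M)\ge\gamma M-1\ge\gamma M/2.
\]
By \eqref{grow}, we have $\|u(t)\|_\infty\ge2M$ at $t=t_M+k^{-2}\log(4/\gamma)$. In view of \eqref{max}, $h$ attains the value $2M$, and
\[
t_{2M}\le t_M+p^{-2}M^{-2(p-1)}\log(4/\gamma).
\]
Iterating and summing the geometric series, we see that the times $t_{2^nM}$ are bounded. This is impossible, since $h$ is continuous on $[0,\infty)$.

Hence $h<M_0$, and the first two bounds follow from \eqref{max} and Lemma~\ref{L:lip}. Since $u$ is bounded, \eqref{grow} shows that $Z_M(t_0)$ is never positive.
\end{proof}

\section{Decay of global-in-time solutions}

We first characterize the global solutions with a bounded free boundary. Set
\[
\delta:=\min\Big\{\frac1{25},\ \frac13\,4^{-\frac1{p-1}}\Big\}.
\]

\begin{proposition}\label{P:fast}
The solution is global with $s$ bounded if and only if
\begin{equation}\label{small}
\|u(t_0)\|_\infty<\delta\min\big\{1,\ s(t_0)^{-\frac1{p-1}}\big\}\qquad\text{for some }t_0\in[0,T_m).
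\end{equation}
In that case $\|u(t)\|_\infty=O(e^{-\alpha t})$ for some $\alpha>0$.
\end{proposition}

\begin{proof}
Let $T_m=\infty$ and let $s$ be bounded. Identity \eqref{id} with $\psi=x^2$ and Proposition~\ref{P:bound} give
\[
2\int_0^t\|u(\tau)\|_1\dd\tau\le\int_0^{s(t)}(1+u)x^2\dd x\le C.
\]
By \eqref{interp} and the gradient bound, $\liminf_{t\to\infty}\|u(t)\|_\infty=0$. This implies \eqref{small}.

Conversely, assume \eqref{small}, and shift time so that $t_0=0$. Let $a:=\|\varphi\|_\infty$, $L:=2s_0$ and
\[
v(t,x):=3ae^{-t/L^2}\sin(1-x/L).
\]
This function is caloric and positive for $0\le x<L$. It satisfies $v(0,x)>a$ on $[0,s_0]$ and, since $(3a)^{p-1}\le1/(4s_0)$,
\[
-\partial_xv(t,0)=\frac{\cot1}Lv(t,0)>\frac{v(t,0)}{4s_0}\ge v(t,0)^p.
\]
As long as $s<L$, we have $u<v$ on $[0,s]$. Indeed, a first contact cannot occur at $x=s$, where $v>0$, nor in the interior, by the strong maximum principle, nor at $x=0$, where it would give $\partial_x(v-u)<0$. During this time, \eqref{id} with $\psi=x$ yields
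\[
s(t)^2\le(1+a)s_0^2+2\int_0^th\dd\tau\le(1+a)s_0^2+6aL^2=(1+25a)s_0^2\le L^2/2.
\]
Thus $s$ never reaches $L$, and $\|u(t)\|_\infty\le3ae^{-t/L^2}$ for all $t<T_m$. Proposition~\ref{P:loc}\,(1) gives $T_m=\infty$.
\end{proof}

For an unbounded free boundary we use a linear barrier.

\begin{lemma}\label{L:bar}
Let $\rho$ be continuous on $[t_0,t_1]$ with $0<\rho\le L$, and let $K>0$. Let $w$ be caloric in $\{t_0<t\le t_1,\ 0<x<\rho(t)\}$ and continuous on its closure. Assume that $w\le K$ at $t=t_0$, that $w\le0$ at $x=\rho(t)$, and that either $w\le0$ at $x=0$ or $\partial_xw\ge0$ at $x=0$. Then $w\le2Ke^{-(t-t_0)/L^2}$.
\end{lemma}

\begin{proof}
Compare $w$ with the caloric function $2Ke^{-(t-t_0)/L^2}\cos(x/L)$, noting that $2\cos1>1$.
\end{proof}

\begin{proposition}\label{P:slow}
Assume that $T_m=\infty$ and $s(t)\to\infty$. Set $X(t):=\int_0^th^p\dd\tau$ and $\beta=\frac{p-1}{2p-1}<\frac12$. Then, as $t\to\infty$,
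\[
s(t)=O(t^\beta),\qquad\|u(t)\|_\infty\to0,\qquad s(t)=(1+o(1))X(t).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{P:bound}, we have $u\le M_0$ and $|\partial_xu|\le K:=M_0^p$.

\smallskip\noindent\underline{Step 1.}
Identity \eqref{id} with $\psi=1$ gives
\begin{equation}\label{mass}
s(t)+\|u(t)\|_1=s_0+\|\varphi\|_1+X(t),
\end{equation}
so $X\le(1+M_0)s$. Taking $\psi=x$ and using H\"older's inequality, we get
\[
\frac{s(t)^2}2\le C+\int_0^th\dd\tau\le C+t^{1-\frac1p}X(t)^{\frac1p}\le C+Ct^{1-\frac1p}s(t)^{\frac1p}.
\]
Hence $s(t)=O(t^\beta)$.

\smallskip\noindent\underline{Step 2.}
We show that $h(t)\to0$. Suppose that $M:=\limsup_{t\to\infty}h(t)>0$, and choose $t_n\to\infty$ with $h(t_n)\to M$. Fix $t_0>0$, and set $L:=s(t_0)$ and $m:=\sup_{t\ge t_0}h(t)^p$. Lemma~\ref{L:bar} applies to $w=-\partial_xu-m-Kx/L$ with $\rho\equiv L$. Integrating its conclusion in $x$, we obtain
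\[
u(t,x)\ge h(t)-mx-\frac{Kx^2}{2L}-2Kxe^{-(t-t_0)/L^2},\qquad t\ge t_0,\quad0\le x\le L.
\]
Put $t=t_n$ and let $n\to\infty$. Then let $t_0\to\infty$, so that $L\to\infty$ and $m\to M^p$. This gives
\[
\liminf_{n\to\infty}u(t_n,x)\ge(M-M^px)_+\qquad\text{for every }x\ge0.
\]
Since $s(t_n)\to\infty$, Fatou's lemma and \eqref{tent} yield $\liminf_{n\to\infty}Z_M(t_n)\ge\gamma M>0$. This contradicts Proposition~\ref{P:bound}.

\smallskip\noindent\underline{Step 3.}
The function $\partial_xu$ is nonpositive at $x=0$ and at $x=s$. Apply Lemma~\ref{L:bar} to it on $[1,t]$, with $\rho=s$ and $L=s(t)$, and integrate in $x$:
\begin{equation}\label{sup}
\|u(t)\|_\infty\le h(t)+2Ks(t)e^{-(t-1)/s(t)^2}.
\end{equation}
By Step~1, the last term decays faster than any power of $t$. So $\|u(t)\|_\infty\to0$ by Step~2. Then $\|u(t)\|_1=o(s(t))$, and \eqref{mass} gives $s=(1+o(1))X$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}

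\begin{proof}[Proof of Theorem~\ref{T1}]
Set
\[
\Lambda^*:=\{\lambda>0:T_\lambda=\infty\},\qquad\Lambda_*:=\{\lambda\in\Lambda^*:s_\lambda\text{ is bounded}\},
\]
and let $\lambda^*$ and $\lambda_*$ be their suprema. By Proposition~\ref{P:loc}\,(2), each set contains $(0,\lambda)$ whenever it contains $\lambda$. For $\lambda\in\Lambda^*$, the inequality $Z_1(0)\le0$ of Proposition~\ref{P:bound} gives
\[
\lambda p\int_0^{s_0}\varphi(x)e^{-px}\dd x\le2.
\]
Hence $\lambda^*<\infty$, and (3) holds.

By Proposition~\ref{P:fast}, $\lambda\in\Lambda_*$ exactly when $(s_\lambda,u_\lambda)$ satisfies \eqref{small}. This condition holds with $t_0=0$ for small $\lambda$, and it is open in $\lambda$ by Proposition~\ref{P:loc}\,(3). Therefore $\Lambda_*=(0,\lambda_*)$ with $0<\lambda_*\le\lambda^*$, and (1) holds.

Let $M_0$ be the constant of Proposition~\ref{P:bound} for the function $\lambda^*\varphi$. Then $u_\lambda\le M_0$ for all $\lambda<\lambda^*$. By Proposition~\ref{P:loc}\,(3), also $u_{\lambda^*}\le M_0$ for $t<T_{\lambda^*}$. So $T_{\lambda^*}=\infty$ by Proposition~\ref{P:loc}\,(1).

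Now let $\lambda_*\le\lambda\le\lambda^*$. Then $\lambda\in\Lambda^*\setminus\Lambda_*$, so $s_\lambda(t)\to\infty$ and Proposition~\ref{P:slow} applies. Since \eqref{small} fails,
\begin{equation}\label{low}
\|u_\lambda(t)\|_\infty\ge\delta s_\lambda(t)^{-\frac1{p-1}}\qquad\text{for large }t.
\end{equation}
Together with $s_\lambda(t)=O(t^\beta)=o(t^{1/2})$, this gives $t^{1/(2(p-1))}\|u_\lambda(t)\|_\infty\to\infty$. All assertions of (2) are proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\lambda\in[\lambda_*,\lambda^*]$. By \eqref{sup}, \eqref{low} and $s_\lambda=O(t^\beta)$,
\begin{equation}\label{hlow}
h_\lambda(t)\ge\frac\delta2s_\lambda(t)^{-\frac1{p-1}}\qquad\text{for large }t.
\end{equation}
As in the proof of \cite[Theorem~1.3]{AI}, the relation $s_\lambda=(1+o(1))X_\lambda$ turns this into $X_\lambda'\ge cX_\lambda^{-p/(p-1)}$ with $c>0$. Integrating, and recalling Proposition~\ref{P:slow}, we find that $X_\lambda$ and $s_\lambda$ lie between two positive multiples of $t^\beta$ for large $t$. This proves the growth estimate.

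Suppose that $\lambda:=\lambda_*<\mu:=\lambda^*$, and let $\kappa:=\mu/\lambda$. The function $w:=\kappa u_\lambda-u_\mu$ is caloric for $0<x<s_\lambda(t)$, and it is nonpositive at $t=0$ and at $x=s_\lambda(t)$. Fix $k>p(\kappa\sup h_\lambda)^{p-1}$. Whenever $w(t,0)>0$,
\[
-\partial_xw(t,0)=\kappa h_\lambda^p-h_\mu^p\le(\kappa h_\lambda)^p-h_\mu^p<kw(t,0).
\]
The first-contact argument of Proposition~\ref{P:fast} gives $w<\epsilon e^{k^2t-kx}$ for every $\epsilon>0$. Thus $w\le0$, and
\[
A:=\liminf_{t\to\infty}\frac{h_\mu(t)}{h_\lambda(t)}\ge\kappa>1.
\]
Also $A<\infty$, because $X_\mu$ and $X_\lambda$ are both of order $t^\beta$.

Let $1<b<A$, and choose $t_0$ such that $h_\mu\ge bh_\lambda$ for $t\ge t_0$. For these times $\partial_x(b^pu_\lambda-u_\mu)\ge0$ at $x=0$. Lemma~\ref{L:bar} with $\rho=s_\lambda$, together with \eqref{hlow} and $s_\lambda=O(t^\beta)$, yields
\[
b^ph_\lambda(t)-h_\mu(t)\le Ce^{-(t-t_0)/s_\lambda(t)^2}=o(h_\lambda(t)).
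\]
Hence $A\ge b^p$. Letting $b\to A$, we get $A\ge A^p$, which is impossible for $1<A<\infty$. Therefore $\lambda_*=\lambda^*$.
\end{proof}

\end{document}
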